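\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\hat{M}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\hErr}{\widehat{\mathrm{Err}}_{\alpha}}
\newcommand{\Ltwo}[1]{\bigl\|\,#1\,\bigr\|_{L^2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Prediction error after model search: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harris (2016) introduced a randomized estimator of the prediction error of
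least squares after variable selection. With $n$ observations and
randomization level $\alpha$, the estimator divided by $n$ has bias
$O(\alpha)$ and variance $O(1/(n\alpha^2))$, and its mean squared error at
$\alpha=n^{-1/4}$ is $O(n^{-1/2})$. We give a short, self-contained proof of
all three statements. The estimation error is a centered chi-squared variable
that does not involve the selection rule, plus a remainder that one
projection controls. This gives the variance and the mean squared error at
once, without a bias analysis. The bias bound follows from a comparison of two
Gaussian densities. The proof needs a weaker sparsity condition than the
original, and its mean squared error bound extends to sub-Gaussian noise.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let the response follow the Gaussian model
\begin{equation}
\label{eq:model}
y=\mu+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
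\end{equation}
with $\mu\in\R^n$ unknown and $\sigma^2>0$ a known constant. A measurable
rule $\hM:\R^n\to\cM$ picks a model from a finite collection, and each model
$M$ comes with a deterministic $n\times n$ matrix $H_M$. In the leading
examples, best subset selection and the relaxed Lasso, $M$ is a set of columns
of a fixed design $X\in\R^{n\times p}$ and $H_M$ projects onto their span. The
quantity to be estimated is
\[
\Err=\E\,|y_{new}-H_{\hM(y)}\,y|^2,
\]
where $y_{new}$ is an independent copy of $y$. Throughout, $|x|$ is the
Euclidean norm of a vector, and $\|Z\|_{L^2}=(\E Z^2)^{1/2}$ for a real random
variable $Z$.

The $C_p$ statistic \citep{mallows} ignores the selection, and the formula of
\citet{stein} does not cover fits that jump as $y$ varies.
\citet{harris}\footnote{Published as \citet{tian}. All statement numbers and
comparisons here refer to the arXiv version.} constructed an estimator $\hErr$
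by selecting the model on a response with added noise of variance
$\alpha\sigma^2$. The main result of that paper (Corollary~3.11, which
collects Theorems~3.5 and~3.10) is that, for sparse and sufficiently accurate
selection rules,
\begin{equation}
\label{eq:main}
\begin{gathered}
\frac1n\bigl|\E\hErr-\Err\bigr|=O(\alpha),\qquad
\Var\Bigl[\frac1n\hErr\Bigr]=O\Bigl(\frac1{n\alpha^2}\Bigr),\\
\frac1{n^2}\,\E\bigl(\hErr-\Err\bigr)^2=O(n^{-1/2})
\quad\text{when }\alpha=n^{-1/4}.
\end{gathered}
\end{equation}
Our purpose is a simpler proof of \eqref{eq:main}. The relevant earlier work
falls into three groups.

\begin{description}
\item[The original proof] uses five lemmas. For the bias, it differentiates
the risk in the noise level. For the variance, it conditions on the selected
model and computes the variance of $C_p$ from that of a Gaussian quadratic
form. Both parts use a maximal inequality, obtained from eigendecompositions,
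Stirling's formula and an optimization over moments.

\item[Later analyses of randomized risk estimators] include the coupled
bootstrap of \citet{oliveira}, in which the fit also uses the noisy response.
They treat its risk as a differentiable function of $\alpha$ and study bias
and variance separately. \citet{fry} allow structured noise, while
\citet{liu} and \citet{chattopadhyay} study antithetic randomization as
$\alpha\to0$. We know of no shorter derivation of \eqref{eq:main} in this
literature.

\item[The tools used below] are standard. Separating the squared norm of the
noise from a risk criterion is usual in proofs of oracle inequalities
\citep[see, e.g.,][]{cauchois}, and so is adjoining $\mu$ to each model
\citep[Chapter~2]{giraud}. For bounding maxima by exponential moments, see
\citet[Section~2.5]{blm}. For bounding a change of expectation by the
Hellinger distance, see Lemma~2.1 of \citet{derumigny} and the references
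after it. We prove each inequality in the form we use.
\end{description}

The main simplification is that the $L^2$ bound needs no bias-variance
decomposition. After one square is expanded, $\hErr-\Err$ is a centered
chi-squared variable plus terms that can be bounded in absolute value. This
step uses no conditioning on the selected model, no unbiasedness and no
variance formula for $C_p$. The bias bound is then a separate statement, which
we prove for all small $\alpha$ without differentiation. One lemma remains,
and its proof takes a few lines. From \citet{harris} we keep the estimator,
the reason for its unbiasedness, and the idea of bounding the loss by an
approximation error plus a maximum over models.

\subsection{Organization}

Section~\ref{sec:method} defines and expands the estimator.
Section~\ref{sec:tradeoff} proves \eqref{eq:main}, using the lemma proved in
Section~\ref{sec:proof}. Section~\ref{sec:further} records two by-products
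that the proof does not need, and Section~\ref{sec:discussion} comments on the
assumptions.

\section{The estimator}
\label{sec:method}

\subsection{Randomized selection}

Fix $\alpha>0$, draw $\omega\sim N(0,\alpha\sigma^2I)$ independently of
$(y,y_{new})$, and put
\[
y^*=y+\omega,\qquad y^-=y-\omega/\alpha,\qquad H=H_{\hM(y^*)}.
\]
The errors $\epsilon^*=y^*-\mu$ and $\epsilon^-=y^--\mu$ are jointly Gaussian
and uncorrelated, hence independent. Their coordinates have variances
$(1+\alpha)\sigma^2$ and $v=(1+1/\alpha)\sigma^2$ respectively, and
\begin{equation}
\label{eq:split}
\epsilon=\frac{\epsilon^*+\alpha\epsilon^-}{1+\alpha}.
\end{equation}
Harris's estimator and the prediction error after randomized selection are
\[
\hErr=|y^--Hy|^2+2\sigma^2\tr H-\frac{n\sigma^2}{\alpha},
\qquad
\Err_\alpha=\E\,|y_{new}-Hy|^2.
\]
Write $r=Hy-\mu$ and $\ell(u)=|H_{\hM(u)}u-\mu|^2$, so that
\begin{equation}
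\label{eq:targets}
\Err=n\sigma^2+\E\,\ell(y),\qquad \Err_\alpha=n\sigma^2+\E|r|^2.
\end{equation}
Since $y^--Hy=\epsilon^--r$, expanding the square gives
\begin{equation}
\label{eq:expand}
\hErr=n\sigma^2+Q+|r|^2-2\ip{\epsilon^-}{r}+2\sigma^2\tr H,
\qquad Q=|\epsilon^-|^2-nv.
\end{equation}

\subsection{Unbiased estimation}

\begin{theorem}[Harris]
\label{thm:unbiased}
For any matrices $H_M$ and any $\alpha>0$, we have $\E\hErr=\Err_\alpha$.
\end{theorem}

\begin{proof}
By \eqref{eq:split}, $r$ is a function of $y^*$ plus
$\frac{\alpha}{1+\alpha}H\epsilon^-$. As $\epsilon^-$ is independent of $y^*$,
\[
\E[\ip{\epsilon^-}{r}\mid y^*]=\frac{\alpha v}{1+\alpha}\tr H=\sigma^2\tr H,
\qquad \E[Q\mid y^*]=0.
\]
So \eqref{eq:expand} gives $\E[\hErr\mid y^*]=n\sigma^2+\E[\,|r|^2\mid y^*]$.
Take expectations.
\end{proof}

\section{Randomization, bias and variance}
\label{sec:tradeoff}

The mean, the models and the selection rule may all depend on $n$. We fix
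$\delta>0$ and take $0<\alpha\le\delta$, the range that the original proofs
also require. Constants in $O(\cdot)$ depend only on $\sigma$, $\delta$ and
the constants in the following assumptions.

\begin{assumption}
\label{A:size}
Every $H_M$ is an orthogonal projection of rank at most $K$, and
\[
D:=4\log|\cM|+2K+6=O(\sqrt n).
\]
\end{assumption}

\begin{assumption}
\label{A:accuracy}
There is $A=O(\sqrt n)$ such that, for $u\sim N(\mu,\tau I)$ with
$\sigma^2\le\tau\le(1+\delta)\sigma^2$,
\begin{equation}
\label{eq:accuracy}
\Ltwo{|\mu-H_{\hM(u)}\mu|^2}\le A.
\end{equation}
\end{assumption}

Assumption~\ref{A:accuracy} is Assumption~3.3 of \citet{harris}.
Assumptions~3.1 and~3.2 there require projections onto at most $K$ of the $p$
columns of $X$, with $K^2\log p=O(\sqrt n)$. Since $|\cM|\le(p+1)^K$ and we
may take $K\le p$, they imply Assumption~\ref{A:size}; in fact
$K\log p=O(\sqrt n)$ is enough. We need no regularity of the sets
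$\hM^{-1}(M)$ beyond measurability.

\begin{lemma}
\label{lem:max}
Let $P_M$, $M\in\cM$, be deterministic orthogonal projections of rank at most
$K+1$, and let $\xi\sim N(0,tI)$. Then $\Ltwo{\max_M|P_M\xi|^2}\le tD$.
\end{lemma}

The proof is in Section~\ref{sec:proof}. For every $M$ and $u$, Pythagoras'
theorem gives
\begin{equation}
\label{eq:pyth}
|H_Mu-\mu|^2=|\mu-H_M\mu|^2+|H_M(u-\mu)|^2.
\end{equation}
Take $(M,u)$ to be $(\hM(y),y)$, $(\hM(y^*),y^*)$ and $(\hM(y^*),y)$ in turn.
Bounding the first term by \eqref{eq:accuracy} and the second by the lemma,
we get
\begin{equation}
\label{eq:loss}
\Ltwo{\ell(y)},\ \Ltwo{\ell(y^*)},\ \Ltwo{|r|^2}\ \le\
B:=A+(1+\delta)\sigma^2D=O(\sqrt n).
\end{equation}

\subsection{Bias}

\begin{theorem}
\label{thm:bias}
Under Assumptions~\ref{A:size} and~\ref{A:accuracy}, for all
$0<\alpha\le\delta$,
\[
|\Err_\alpha-\Err|\le\bigl(2n\sigma^2+B\sqrt{n/2}\,\bigr)\alpha=O(n\alpha).
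\]
\end{theorem}

\begin{proof}
By \eqref{eq:targets} we must compare $\E|r|^2$ with $\E\,\ell(y)$, and we
compare each with $\E\,\ell(y^*)$. By \eqref{eq:pyth},
$\ell(y^*)-|r|^2=|H\epsilon^*|^2-|H\epsilon|^2$. Substitute \eqref{eq:split}.
The cross term has mean zero because $\epsilon^-$ is independent of $y^*$, so
\[
\E\,\ell(y^*)-\E|r|^2
=\frac{\alpha(2+\alpha)}{(1+\alpha)^2}\,\E|H\epsilon^*|^2
-\frac{\alpha^2}{(1+\alpha)^2}\,\E|H\epsilon^-|^2.
\]
Since $|Hx|\le|x|$, this is a difference of two numbers in
$[0,2n\sigma^2\alpha]$.

Next let $f$ and $g$ be the densities of $y$ and $y^*$. A Gaussian integral in
each coordinate gives
\[
\int\sqrt{fg}=\Bigl(\frac{2\sqrt{1+\alpha}}{2+\alpha}\Bigr)^{n/2}
=\Bigl(1+\frac{\alpha^2}{4(1+\alpha)}\Bigr)^{-n/4}\ge1-\frac{n\alpha^2}{16},
\]
that is, $\int(\sqrt g-\sqrt f)^2\le n\alpha^2/8$. By Cauchy--Schwarz and
\eqref{eq:loss},
\[
|\E\,\ell(y^*)-\E\,\ell(y)|
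=\Bigl|\int\bigl(\ell\sqrt g+\ell\sqrt f\,\bigr)\bigl(\sqrt g-\sqrt f\,\bigr)\Bigr|
\le2B\alpha\sqrt{n/8}.\qedhere
\]
\end{proof}

\subsection{Variance}

We bound the whole mean squared error, without using
Theorem~\ref{thm:unbiased} or Theorem~\ref{thm:bias}.

\begin{theorem}
\label{thm:var}
Under Assumptions~\ref{A:size} and~\ref{A:accuracy}, for all
$0<\alpha\le\delta$,
\begin{equation}
\label{eq:remainder}
\Ltwo{\hErr-\Err-Q}\le2B+2\sqrt{vDB}+2\sigma^2K=O\bigl(\sqrt{n/\alpha}\,\bigr),
\end{equation}
and
\begin{equation}
\label{eq:mse}
\Var\bigl[\hErr\bigr]\le\E\bigl(\hErr-\Err\bigr)^2=O(n/\alpha^2).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:targets} and \eqref{eq:expand},
\[
\hErr-\Err-Q=\bigl(|r|^2-\E\,\ell(y)\bigr)-2\ip{\epsilon^-}{r}+2\sigma^2\tr H.
\]
The first term has $L^2$ norm at most $2B$ by \eqref{eq:loss}, and
$0\le\tr H\le K$. For the middle term, let $P_M$ be the orthogonal projection
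onto the span of $\mu$ and the range of $H_M$. The vector $r=Hy-\mu$ lies in
one of these spaces, so
$\ip{\epsilon^-}{r}^2\le|r|^2\max_M|P_M\epsilon^-|^2$. Cauchy--Schwarz,
\eqref{eq:loss} and Lemma~\ref{lem:max} give $\E\ip{\epsilon^-}{r}^2\le vDB$.
Since $v\le(1+\delta)\sigma^2/\alpha$, this proves \eqref{eq:remainder}.
Finally, $Q/v$ is a centered $\chi^2_n$ variable, so
$\|Q\|_{L^2}=v\sqrt{2n}$, and \eqref{eq:mse} follows by the triangle
inequality.
\end{proof}

\subsection{The rate of convergence}

\begin{corollary}
\label{cor:main}
Under Assumptions~\ref{A:size} and~\ref{A:accuracy}, all three statements in
\eqref{eq:main} hold, the first two uniformly over $0<\alpha\le\delta$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:unbiased} and~\ref{thm:bias} give the first. The other two
are \eqref{eq:mse} divided by $n^2$; note that $n^{-1/4}\le\delta$ for large
$n$.
\end{proof}

\section{Further properties}
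\label{sec:further}

\subsection{The exact error and the choice of $\alpha$}

Since $\|Q\|_{L^2}=\sqrt{2n}\,\sigma^2(1+\alpha)/\alpha$, using
\eqref{eq:remainder} with the triangle inequality in both directions gives
\begin{equation}
\label{eq:exact}
\frac1{n^2}\,\E\bigl(\hErr-\Err\bigr)^2
=\frac{2\sigma^4}{n\alpha^2}\bigl(1+O(\sqrt\alpha)\bigr).
\end{equation}
At $\alpha=n^{-1/4}$ this is asymptotic to $2\sigma^4n^{-1/2}$, so the rate in
\eqref{eq:main} is exact for that choice. The fixed choice $\alpha=\delta$
gives the better rate $O(1/n)$. By Jensen's inequality, the upper bounds also
hold when $\hErr$ is averaged over several draws of $\omega$.

\subsection{Sub-Gaussian noise}

\citet[Section~6]{harris} suggested that sub-Gaussian errors should suffice.
The proof of Theorem~\ref{thm:var} never uses the independence of $y^*$ and
$y^-$, so we can confirm this for the mean squared error.

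\begin{corollary}
Replace the Gaussian law in \eqref{eq:model} by the condition that the
$\epsilon_i$ are independent and centered, with variance $\sigma^2$ and
$\E e^{\lambda\epsilon_i}\le e^{\kappa\sigma^2\lambda^2/2}$ for all real
$\lambda$, where $\kappa\ge1$. Keep $\omega$ Gaussian. If
Assumption~\ref{A:size} holds, and \eqref{eq:accuracy} holds for $u=y$ and
$u=y^*$ with $A=O(\sqrt n)$, then \eqref{eq:mse} holds with a constant that
also depends on $\kappa$.
\end{corollary}

\begin{proof}
Suppose $\E e^{\ip{a}{\xi}}\le e^{t|a|^2/2}$ for all $a\in\R^n$. Following
\citet{hsu}, take an independent $Z\sim N(0,I)$. For an orthogonal projection
$P$ of rank $d$,
\[
\E e^{|P\xi|^2/(4t)}=\E e^{\ip{\xi}{PZ}/\sqrt{2t}}\le\E e^{|PZ|^2/4}=2^{d/2}.
\]
This is all that the proof of Lemma~\ref{lem:max} uses about $\xi$. The lemma
therefore applies to $\epsilon$ with $t=\kappa\sigma^2$ and to $\epsilon^-$
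with $t=\kappa v$. The bounds on $\ell(y)$ and $|r|^2$ in \eqref{eq:loss}, and
then \eqref{eq:remainder}, follow as before with $\kappa D$ in place of $D$.
Also $Q$ is a sum of $n$ independent centered variables, with variances at
most $\E(\epsilon_i^-)^4=O(v^2)$. Hence $\|Q\|_{L^2}=O(v\sqrt n)$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof also shows how strong the hypotheses are. By \eqref{eq:targets} and
\eqref{eq:loss}, the assumptions of \citet{harris} force
$\Err=n\sigma^2+O(\sqrt n)$, so even the constant $\sigma^2$ estimates
$\Err/n$ with squared error $O(1/n)$. Thus \eqref{eq:exact} should not be read
as advice to use a large $\alpha$ in practice. Two questions are not addressed
here.
\begin{itemize}
\item The explicit inequalities in Theorems~\ref{thm:bias} and~\ref{thm:var}
hold whatever the sizes of $A$ and $D$. When these are much larger than
$\sqrt n$, the bias may matter, and we have not determined the best $\alpha$.
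\item Our proofs of unbiasedness and of the $O(\alpha)$ bias bound use
normality. We claim neither for sub-Gaussian noise.
\end{itemize}

\section{Proof of the lemma}
\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $W=\max_M|P_M\xi|^2/(4t)$ and $c=\log|\cM|+(K+1)/2$. Since
$\E e^{\chi^2_d/4}=2^{d/2}$, bounding the maximum by the sum gives
$\E e^{W}\le|\cM|\,2^{(K+1)/2}\le e^c$. As $x\le e^{x/2}$ for all real $x$,
\[
0\le W\le c+e^{(W-c)/2},
\]
and the last term has $L^2$ norm at most $1$. Hence
$\|W\|_{L^2}\le c+1=D/4$.
\end{proof}

\end{document}
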